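# Gradient descent may never escape strict saddles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Jin, Lee, Jordan, Póczos and Singh showed that randomly initialized gradient descent can need $e^{\Omega(d)}$ steps to approach a local minimum of a smooth function on $\mathbb R^d$. We replace $e^{\Omega(d)}$ by $\infty$, for every $d\ge3$. The example is an elementary, bounded, real-analytic Morse function on which perturbed gradient descent is fast. For $d\ge4$ we give a compactly supported perturbation of a convex quadratic whose only local minimum is at the center of the initialization cube, yet gradient descent accumulates on a circle of strict saddles. Both results extend to momentum methods, and both dimension thresholds are optimal.

## 1. Background and results

Write $|\cdot|$ for the Euclidean or operator norm, and $c,C$ for positive absolute constants. Suppose $\nabla f$ is $\ell$-Lipschitz and $\nabla^2f$ is $\rho$-Lipschitz. A *strict saddle* is a critical point with $\lambda_{\min}(\nabla^2 f)<0$. An *$\epsilon$-second-order stationary point* ($\epsilon$-SOSP) satisfies $|\nabla f|\le\epsilon$ and $\lambda_{\min}(\nabla^2f)\ge-\sqrt{\rho\epsilon}$. Gradient descent (GD) is $X_{t+1}=X_t-\eta_tg_t$, where $g_t=\nabla f(X_t)$.

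### Previous results

We use two known theorems.

**Fact A** (Lee et al. [7, 8]; Panageas and Piliouras [12]). If $f$ is $C^2$ with $\ell$-Lipschitz gradient and the step is a constant $\eta<1/\ell$, then the initial points from which GD converges to a strict saddle form a null set.

**Fact B** (Jin et al. [6]). If $f(X_0)-\inf f\le\Delta$ and $\epsilon\le\ell^2/\rho$, then perturbed gradient descent (PGD), with suitable parameters, finds an $\epsilon$-SOSP with probability $1-\delta$ in $O\big(\ell\Delta\epsilon^{-2}\log^4\frac{d\ell\Delta}{\epsilon^2\delta}\big)$ steps.

The strongest lower bounds we know of for randomly initialized GD are these.

- Du et al. [4, Theorem 4.1] construct $f$ on $\mathbb R^d$ with $\sup|f|,\ell,\rho\le\operatorname{poly}(d)$. Started uniformly in $[-1,1]^d$ with $\eta\le1/\ell$, GD stays at distance $\Omega(1)$ from every local minimum for $e^{\Omega(d)}$ steps, while PGD needs polynomial time. They ask whether GD can be slow when the optimum lies inside the initialization region.
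- Zuo [13] obtains a bound exponential in the number of saddles in $\mathbb R^2$, for a particular step size and a function that is not twice differentiable. He asks whether momentum methods can also be slow.

Both bounds are finite.

### New results

We consider the methods
$$
M_0=g_0,\qquad M_t=\beta_tM_{t-1}+(1-\beta_t)g_t,\qquad X_{t+1}=X_t-\eta_t\big(\nu_tM_t+(1-\nu_t)g_t\big).\tag{1}
$$
The sequences $\eta_t>0$, $\nu_t\in[0,1]$ and $\beta_t\in[0,\beta]$, where $\beta<1$, are arbitrary and may be chosen adaptively. GD is the case $\beta=0$.

The heavy-ball method and Nesterov's method (at its query points), started at rest with momentum $\beta$ and learning rate $\mu$, have this form with $\eta_t\le\mu/(1-\beta)$. Indeed, their steps are $-\mu\sum_{k\le t}\beta^kg_{t-k}$ and $-\mu\big(g_t+\beta\sum_{k\le t}\beta^kg_{t-k}\big)$.

Put
$$
a(x)=\sin^2x+\sin x-\tfrac14,\qquad b(x)=a(x+\pi)=\sin^2x-\sin x-\tfrac14,
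$$
$$
\varphi(x,y,z)=-50\arctan\frac{x}{100}+a(x)(1-\cos y)+b(x)(1-\cos z).\tag{2}
$$
For $d\ge3$ let $\varphi_d(X)=\varphi(X^1,X^2,X^3)+\sum_{i\ge4}(1-\cos X^i)$.

**Theorem 1 (infinite escape time).** Let $d\ge3$, $R=4000$ and $f(X)=R^2\varphi_d(X/R)$.

(a) The function $f$ is real-analytic and Morse, with $|f|\le Cd$ and $\rho\le C$. The best Lipschitz constant $\ell$ of $\nabla f$ lies in $[8,10]$. Every critical point has $|\lambda_{\min}(\nabla^2f)|\ge0.09$.

(b) For every $X_0\in[-1,1]^d$ and all step sizes $\eta_t\in(0,1/4]$, in particular all $\eta_t\le2/\ell$, GD satisfies, **for every $t\ge0$**,
$$
\lambda_{\min}(\nabla^2f(X_t))\le-\tfrac15,\qquad \operatorname{dist}(X_t,\{\text{local minima}\})\ge1.
$$
The same holds for every method (1) with $\eta_t\le c(1-\beta)$.

(c) For $\epsilon\le c$, PGD finds a point within $\epsilon$ of a local minimum, with probability $1-\delta$, in $O\big(d\epsilon^{-2}\log^4\frac d{\epsilon\delta}\big)$ steps.

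With a constant step, these iterates drift slowly to infinity. The next theorem shows that the failure persists with bounded iterates and a unique local minimum. Write $X=(\xi,u)\in\mathbb R^3\times\mathbb R^{d-3}$ and $Q(X)=\frac32|\xi|^2+\frac12|u|^2$.

**Theorem 2 (bounded iterates, minimizer at the center).** For every $d\ge4$ and $r>0$ there is $f\in C^\infty(\mathbb R^d)$ with the following properties.

(a) We have $f=Q$ for $|X|\le r$ and for $|X|\ge Cr$. Also $\ell\le C$ and $\rho\le C/r$.

(b) Every $X$ satisfies $|\nabla f(X)|\ge|X|/8$ or $\lambda_{\min}(\nabla^2f(X))\le-1/2$. Thus $0$ is the global minimum and the only local minimum.

(c) Suppose $X_0$ lies in
$$
T_r=\{|u|\ge Cr,\ \ |u|^2\ge Cr|\xi|\}.
$$
Then every method (1) with $\eta_t\le c(1-\beta)$ and $\sum\eta_t=\infty$ has bounded iterates with $|X_t|\ge r$ for all $t$. Its set of limit points is a circle of critical points, each with $\lambda_{\min}(\nabla^2f)\le-1$.

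For $r\le1$, a point of $[-1,1]^d$ outside $T_r$ has $|u|\le C\sqrt r$. By the volume formula for balls, a uniform point of the cube therefore lies in $T_r$ with probability at least
$$
1-\Big(\frac{Cr}{d-3}\Big)^{(d-3)/2}.
$$
This is $1-d^{-\Omega(d)}$ for $r=1$, and at least $0.99$ for all $d\ge4$ when $r$ is a small absolute constant. For any absolutely continuous initialization, the probability tends to $1$ as $r\to0$. By (b) and Fact B, PGD started in the cube finds the global minimum in time polynomial in $d$, $1/r$ and the inverse accuracy. This answers the question of Du et al. If we instead translate $f$ so that the whole cube lies in $T_1$, GD fails with probability one.

Multiplying $f$ by a constant rescales the learning rate. So both theorems give counterexamples for heavy-ball and Nesterov with any fixed learning rate and any fixed momentum $\beta<1$, which answers Zuo's question for these methods. We do not treat schedules with $\beta_t\to1$. The constants in Theorem 2 are very large and not optimized.

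**Theorem 3 (the dimensions are optimal).** Let $f$ be bounded below, with Lipschitz gradient and Hessian, and run GD with a constant step $\eta<1/\ell$.

(a) If $d\le2$, then for almost every $X_0$, GD visits an $\epsilon$-SOSP for every $\epsilon>0$.

(b) If $d=3$, the same holds for almost every $X_0$ whose orbit is bounded.

### The idea

In (2), $\min(a,b)\le-1/4$ everywhere, so every point of the $x$-axis has an unstable direction. But $a$ and $b$ both have mean $+1/4$. An iterate drifting along the axis therefore contracts in both $y$ and $z$ on average. The drift can slow down enough to cost only a finite amount of function value. Fact A does not apply, because the iterates do not converge.

That earlier contraction delays a later escape is the key observation of [4]. Stabilization by switching between unstable linear systems is classical [9], and Muşat and Boumal [10] point out such an effect for abstract non-autonomous maps. Here one fixed objective generates the switching. The spiral valley in Section 4 follows the non-convergence examples of Curry [2], Palis and de Melo [11], and Absil, Mahony and Andrews [1].

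## 2. Momentum as inexact gradient descent

Call $(X_t)$ a *$(\delta,\bar\eta)$-sequence* for $F$ if
$$
X_{t+1}=X_t-\eta_t(\nabla F(X_t)+e_t),\qquad 0<\eta_t\le\bar\eta,\qquad |e_t|\le\delta|\nabla F(X_t)|,
$$
and $|e_t^i|\le\delta|X_t^i|$ for every coordinate $i$ in which $F$ is even. GD has $e_t=0$.

**Lemma 4.** Let $F$ be smooth with bounded second and third derivatives. Suppose that $\nabla F$ is bounded, or that $F$ is a diagonal quadratic form outside a ball. For each $\delta\in(0,1]$ and $\bar\eta>0$ there is $c'>0$, depending only on $F,\delta,\bar\eta$, such that every method (1) with $\eta_t\le c'(1-\beta)$ produces a $(\delta,\bar\eta)$-sequence.

*Proof.* Here $C$ may depend on $F$. Put $E_t=M_t-g_t$. Then $e_t=\nu_tE_t$, $E_0=0$, and
$$
E_{t+1}=\beta_{t+1}(E_t+g_t-g_{t+1}).
$$
We prove by induction that $|E_t|\le\delta|g_t|$ and, for the even coordinates, $|E_t^i|\le\delta|X_t^i|$. Assuming this at time $t$, we have $|X_{t+1}-X_t|\le2\eta_t|g_t|$, so $|g_{t+1}-g_t|\le C\eta_t|g_t|$.

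For an even coordinate, $\partial_iF=A_iX^i$, where $A_i$ is an average of $\partial_{ii}F$ and hence bounded and Lipschitz. Thus $|X^i_{t+1}-X^i_t|\le C\eta_t|X^i_t|$.

Also $|A_i(X_{t+1})-A_i(X_t)|\le C\eta_t$. This is immediate if $\nabla F$ is bounded. In the quadratic case, either both points lie outside the ball, where $A_i$ is constant, or one lies inside it. In the latter case $|g_t|\le C$, since $|g_t|\le2|g_{t+1}|$ for small $c'$. It follows that $|g^i_{t+1}-g^i_t|\le C\eta_t|X^i_t|$.

Let $N_t$ denote either $|g_t|$ or $|X_t^i|$. If $2C\eta_t\le\delta(1-\beta)$, the corresponding error at time $t+1$ is at most
$$
\beta(\delta+C\eta_t)N_t\le\delta(1-C\eta_t)N_t\le\delta N_{t+1}.\qquad\square
$$

## 3. Proof of Theorem 1

Put $m(x)=2+x^2/5000$ and $G=a(x)(1-\cos y)+b(x)(1-\cos z)$. Then
$$
\nabla\varphi=\nabla G-(1/m,0,0),\qquad m\ge2,\qquad |m'|\le m/100,\qquad 0<m''\le m/5000.
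$$
So $\nabla^2\varphi$ and $\nabla^2G$ differ only in the $xx$ entry, by at most $0.005$. Also $a,b\in[-\frac12,\frac74]$ and $|a'|,|b'|\le2$.

### 3.1 The iterates never leave the ridge

**Lemma 5.** Let $(x_t,y_t,z_t)$ be a $(\frac1{200},\frac14)$-sequence for $\varphi$ with $|x_0|\le1$ and $|y_0|,|z_0|\le1/4000$. Then for all $t$,
$$
|y_t|,|z_t|\le\frac1{10\,m(x_t)}.\tag{3}
$$

*Proof.* Let $A(x)=-\cos x-\frac14\sin2x$. Then $A'=a-\frac14$, $|A|\le\frac54$, $|A'|\le\frac32$ and $|A''|\le2$. The function $\Phi=Am$ therefore satisfies
$$
|\Phi'/m-(a-\tfrac14)|\le0.0125,\qquad |\Phi''|\le2.04\,m.
$$
Define
$$
V_t=|y_t|\exp\big(\Phi(x_t)+2m(x_t)\big).
$$
We show that (3) at time $t$ implies $V_{t+1}\le V_t$. Write $a,m,\eta$ for $a(x_t),m(x_t),\eta_t$.

By (3), $|\partial_xG|\le y_t^2+z_t^2\le0.01/m$ and $|\partial_y\varphi|,|\partial_z\varphi|\le0.175/m$. Hence $|\nabla\varphi|\le1.1/m$ and $|e_t|\le0.01/m$. Therefore
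$$
x_{t+1}-x_t=(1+\theta)\eta/m,\qquad|\theta|\le0.02.
$$
Since $\eta/m\le1/8$, the function $m$ grows by a factor of at most $1.002$ along this step. Taylor's theorem gives
$$
\begin{aligned}
\Phi(x_{t+1})-\Phi(x_t)&\le\eta\,(a-0.25+0.0125+0.02\cdot1.5125)+\tfrac12(2.04)(1.002)(1.02)^2\,\eta^2/m\\
&\le\eta\,(a-0.07),\\
m(x_{t+1})-m(x_t)&\le0.011\,\eta.
\end{aligned}
$$
Next, $y_{t+1}=y_t-\eta a\sin y_t-\eta e_t^y$. Since $\eta a<1$ and $|y_t|\le1/20$,
$$
|y_{t+1}|\le\big(1-\eta a+\eta|a|y_t^2/6+\eta/200\big)|y_t|\le e^{\eta(-a+0.006)}|y_t|.
$$
As $0.006-0.07+2(0.011)<0$, we get $V_{t+1}\le V_t$.

Inequality (3) holds at time $0$. Suppose it holds at all times before $t$. Using $0.75m\le\Phi+2m\le3.25m$ and $m(x_0)\le2.0002$, we find
$$
m(x_t)|y_t|\le V_0\max_{k\ge2}ke^{-0.75k}\le\frac{e^{6.51}}{4000}\cdot2e^{-1.5}<\frac1{10}.
$$
The same argument, with $A(x+\pi)$ in place of $A(x)$, bounds $z_t$. This closes the induction. $\square$

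### 3.2 The landscape

**Lemma 6.** If $\nabla G=(q,0,0)$ with $0\le q\le\frac12$, then $|\lambda_{\min}(\nabla^2G)|>0.1$. Moreover, $\varphi$ is Morse, and each of its local minima has $\cos y=-1$ or $\cos z=-1$.

*Proof.* The function $G$ is invariant under $(x,y,z)\mapsto(x+\pi,z,y)$, so we may assume $u:=-\sin x\in[0,1]$. Put $k=\cos x$ and $Z=1-\cos z$. Then
$$
a\le-\tfrac14,\qquad a'=k(1-2u),\qquad a''=2+u-4u^2,
$$
$$
b=u^2+u-\tfrac14,\qquad b'=-k(1+2u),\qquad b''=2-u-4u^2.
$$
Since $|a''|,|b''|\le3$ and $|a''+b''|\le4$, we have $|G_{xx}|\le8$ everywhere.

From $G_y=a\sin y=0$ we get $\cos y=\pm1$. If $\cos y=1$, then $G_{yy}=a\le-\frac14$. This proves the eigenvalue bound in that case, and also the statement about local minima.

Suppose $\cos y=-1$. The $y$ direction splits off from the Hessian with eigenvalue $-a\ge\frac14$, and
$$
|k|\,|2(1-2u)-(1+2u)Z|\le\tfrac12.\tag{4}
$$

*Case $Z=0$.* The $(x,z)$ block is $\operatorname{diag}(2a'',b)$. Inequality (4) excludes $u\le0.3$ and $0.8\le u\le0.9$. So $b>0.14$. If $0.3<u<0.8$, then $2a''\ge0.48$. If $u>0.9$, then $2a''\le-0.68$.

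*Case $Z=2$.* The block is $\operatorname{diag}(8(1-2u^2),-b)$, and (4) says $u|k|\le1/16$. Either $u<0.1$, and both entries exceed $0.14$, or $|k|<0.1$, and both are below $-1$.

*Case $0<Z<2$.* Now $G_z=0$ forces $b=0$, so $u=(\sqrt2-1)/2$ and $|k|>0.97$. Inequality (4) gives $0.4\le Z\le1.2$, so $|\sin z|\ge0.8$ and $|G_{xz}|=|b'\sin z|>1$. Since $G_{zz}=0$ and $G_{xx}\le8$, the block has an eigenvalue at most $4-\sqrt{17}<-0.1$.

This proves the eigenvalue bound. In all three cases the Hessian remains nonsingular when its $xx$ entry changes by at most $0.005$.

It remains to check nondegeneracy at critical points of $\varphi$ with $\cos y=1$. There the $y$ direction splits off with eigenvalue $a\ne0$, and $b'Z=q\in(0,\frac12]$, so $Z\ne0$. If $Z<2$, then $b=0$ and the $(x,z)$ block has determinant $-(b'\sin z)^2\ne0$. If $Z=2$, then $|k|\le\frac14$, and both entries of the block $\operatorname{diag}(2b'',-b)$ are below $-1$. $\square$

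### 3.3 Conclusion

(a) The bounds on $|f|$ and $\rho$ are clear, since the Hessian is block diagonal with blocks from a fixed list. The diagonal part of $\nabla^2\varphi$ has norm at most $8.005$. The off-diagonal part has norm at most $(a'^2+b'^2)^{1/2}\le\sqrt{25/8}$. Also $\varphi_{xx}(0,\pi,\pi)=8$. Hence $8\le\ell\le10$. Lemma 6 gives the remaining claims.

(b) Divided by $R$, the first three coordinates follow the same method on $\varphi$. Lemma 5, together with Lemma 4 in the case of momentum, gives $|y_t|,|z_t|\le1/20$ for all $t$. Thus
$$
\lambda_{\min}(\nabla^2f(X_t))\le\min\big(a(x_t)\cos y_t,\ b(x_t)\cos z_t\big)\le-\tfrac15.
$$
By Lemma 6, $X_t$ is at distance at least $3R$ from every local minimum.

(c) Lemma 6 and compactness of the torus $(\mathbb R/2\pi\mathbb Z)^3$ show that $\nabla G$ stays a positive distance from $[0,\frac12]\times\{(0,0)\}$ wherever $|\lambda_{\min}(\nabla^2G)|\le0.1$. The extra coordinates have curvature near $\pm1$ wherever their derivatives are small. So $|\nabla f(X)|\le c$ implies $|\lambda_{\min}(\nabla^2f(X))|\ge0.09$.

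For $\epsilon$ below an absolute constant, an $\epsilon$-SOSP $X$ therefore has $\nabla^2f(X)\succeq0.09I$. Then $f$ is $0.05$-strongly convex on the ball of radius $0.04/\rho$ about $X$, and it has a local minimum within $20\epsilon$ of $X$. Apply Fact B with accuracy $\epsilon/20$ and $\Delta=O(d)$. $\blacksquare$

## 4. Proof of Theorem 2

We first work in $\mathbb R^4$, with coordinates $p=(v,x)$ and $w=(y,z)$. The coordinate $v$ plays the role of $u$, and $\xi=(x,y,z)$. Put $q(p)=\frac12v^2+\frac32x^2$, so that $Q=q+\frac32|w|^2$.

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ that is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$. Put $L=12e^{16}$. Let $D\ge L$ be a sufficiently large constant, and put $p_*=(D,0)$ and $o=(D,-2)$. In Sections 4.1 and 4.2, implied constants do not depend on $D$.

### 4.1 A spiral valley

Choose a smooth function $\varrho$ on $(0,\infty)$ with $\varrho'<0$, equal to $2/\sin\theta$ for $\theta\le\pi/4$ and to $1+1/\theta$ for $\theta\ge1$. The curve $o+\varrho(\theta)(\cos\theta,\sin\theta)$ comes in along the $v$-axis and then spirals onto the circle $S=\{|p-o|=1\}$.

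Parametrize the curve by arclength as $\Gamma(s)$, with $\Gamma(s)=(D+20-s,0)$ for $s\le18$. The part $s\ge18$ lies within distance $5$ of $p_*$. All derivatives of $\Gamma$ of positive order are bounded, $d\theta/ds\to1$ as $s\to\infty$, and
$$
-\frac d{ds}|\Gamma(s)-o|\ge cs^{-2}\qquad(s\ge1).\tag{5}
$$

Let $N(s)$ be the unit normal. For a small constant $c_0$, the map
$$
(s,n)\mapsto\Gamma(s)+nN(s),\qquad s>1,\quad|n|<3c_0s^{-2},
$$
is a diffeomorphism onto an open tube $U$ disjoint from $S$. Indeed, bounded curvature gives injectivity on parameter windows of some fixed length $c_1$. If $s'\ge s+c_1$, then (5) shows that the distances of $\Gamma(s)$ and $\Gamma(s')$ from $o$ differ by more than $6c_0s^{-2}$, provided $c_0$ is small. Disjointness from $S$ also follows from (5).

As functions on $U$, the coordinates $s,n$ have bounded derivatives of each positive order. They satisfy
$$
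|\nabla n|=1,\qquad\nabla s\perp\nabla n,\qquad|\nabla s|=1+O(|n|).
$$

Let $\zeta$ be smooth, equal to $0$ for $s\le2$ and to $1$ for $s\ge3$. Define
$$
h=\zeta(s)\,\chi(s^2n/c_0)\,\big(e^{-2s}+\tfrac12e^{-s}n^2\big)\quad\text{on }U,\qquad h=0\quad\text{elsewhere}.
$$
A partition of unity in $s$ writes $h=\sum_jh_j$, where $h_j$ has compact support in $U$ and $\|h_j\|_{C^k}\le C_kj^{C_k}e^{-j}$. Hence $h$ is smooth, and all its derivatives vanish on $S$. Set
$$
H_0=q+\chi(|p-p_*|/6)\,(D^2/2-q),\qquad H=H_0+h.
$$
Then $H-q$ is supported in $\{|p-p_*|\le20\}$, and $|H-q|=O(D)$.

*The curve $\Gamma$ is a trajectory of $\dot p=-\nabla H$, traversed with $s$ increasing.* The normal derivative of $h$ vanishes on $\Gamma$. So does that of $H_0$, which is even in $x$ and constant near the curved part of $\Gamma$. Moreover, $H_0\circ\Gamma$ is nonincreasing, and its derivative is at most $-D$ for $s\le3$. The derivative of $h\circ\Gamma$ is $O(1)$ for $s\le3$ and equals $-2e^{-2s}$ for $s\ge3$. Thus $(H\circ\Gamma)'<0$ everywhere when $D$ is large.

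### 4.2 The function and its landscape

Choose smooth $\alpha_1,\alpha_2:\mathbb R^2\to[0,1]$ with **disjoint supports** inside $\{|p-o|\le3\}$. On the disc $\{|p-o|\le2\}$, require $\alpha_1=1$ where $v\ge D+\frac12$, and $\alpha_2=1$ where $v\le D-\frac12$. Put $W=D^{3/4}$ and
$$
K=H(p)-q(p)+\tfrac L2\alpha_1(p)\,y^2\chi(y)+\tfrac L2\alpha_2(p)\,z^2\chi(z).
$$
For $v\ge0$ define
$$
F=Q-2|w|^2\,\chi\Big(\frac{4|p-p_*|}D\Big)\,\chi\Big(\frac{|w|}{2W}\Big)+\chi\Big(\frac{|w|}W\Big)K,\tag{6}
$$
and extend $F$ evenly in $v$. Then $F$ is smooth and even in each of $v,y,z$. For large $D$, the support of $F-Q$ is a compact subset of $\{|v|\ge D/2,\ |X|<2D\}$.

**Lemma 7.** For large $D$, every $X$ satisfies $|\nabla F(X)|\ge|X|/8$ or $\lambda_{\min}(\nabla^2F(X))\le-\frac12$.

*Proof.* Assume $v\ge0$, and let $\mathcal C=\{|p-p_*|\le D/4,\ |w|\le2W\}$. On $\mathcal C$,
$$
F=q(p)-\tfrac12|w|^2+\chi(|w|/W)K.
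$$
At each $p$, one of $\alpha_1,\alpha_2$ vanishes. If $\alpha_1(p)=0$, then $K$ does not depend on $y$ at that $p$. Since $|K|=O(D)$,
$$
F_{yy}=-1+O(D/W^2)\le-\tfrac12.
$$
If $\alpha_2(p)=0$, the same holds for $F_{zz}$.

Outside $\mathcal C$, the last term of (6) vanishes. At such a point in the support of the middle term,
$$
F_v=v+O(W^2/D)\ge D/4\ge|X|/8.
$$
At all remaining points, $|\nabla F|=|\nabla Q|\ge|X|$. $\square$

Fix $D$ from now on. For $|p-o|<2$ and $|y|,|z|<1$, we have
$$
F=\tfrac12D^2+h(p)+\tfrac12(L\alpha_1(p)-1)y^2+\tfrac12(L\alpha_2(p)-1)z^2.\tag{7}
$$
In particular, every point of $S\times\{0\}$ is critical and has $\lambda_{\min}(\nabla^2F)=-1$.

### 4.3 The trap

**Lemma 8.** There are $s_*,y_*>0$ such that every $(\frac1{10},\frac1L)$-sequence for $F$ starting in the open set
$$
\mathcal O=\{s_*<s<s_*+1,\ \ |n|<e^{-s},\ \ |y|,|z|<y_*\}
$$
has $p_t\in U$, has $s_t$ increasing, and satisfies
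$$
|n_t|\le e^{-s_t},\qquad|y_t|,|z_t|\le e^{-3s_t}\qquad\text{for all }t.\tag{8}
$$
If $\sum\eta_t=\infty$, its set of limit points is $S\times\{0\}$.

*Proof.* Take $s_*$ large. On the spiral, each $\alpha_i$ equals $1$ over an angular range of length $2\pi/3$ in every turn, and $d\theta/ds\to1$. So the following holds.

(∗) For each $i\in\{1,2\}$, every interval of length $8$ in $[s_*,\infty)$ contains a unit interval $I$ such that $\alpha_i=1$ at all points of $U$ with $s\in I$.

Put $y_*=\exp\big(-e^{2s_*+18}-3(s_*+9)\big)$. Then (8) holds at time $0$, and we argue by induction.

*One step.* Suppose (8) holds at time $j$, and write $\sigma=e^{-s_j}$ and $\eta=\eta_j$. By (7),
$$
\nabla F(X_j)=-2\sigma^2\nabla s+\sigma n_j\nabla n+O(\sigma^3).
$$
For large $s_*$, this gives $|\nabla F(X_j)|\le3\sigma^2$ and $|e_j|\le0.3\sigma^2$. The step has length at most $4\eta\sigma^2$, so it stays in the tube, whose width is of order $s_j^{-2}$. Taylor expansion of the coordinates $s$ and $n$ gives
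$$
\eta\sigma^2\le s_{j+1}-s_j\le3\eta\sigma^2\le\tfrac12,\tag{9}
$$
$$
|n_{j+1}|\le(1-\eta\sigma)|n_j|+\tfrac12\eta\sigma^2\le\sigma(1-\tfrac12\eta\sigma)\le\sigma e^{-3\eta\sigma^2}\le e^{-s_{j+1}}.
$$
Since $\eta L\le1$ and $|e_j^y|\le|y_j|$, we also have
$$
|y_{j+1}|\le\exp\big(\eta\,(2-L\alpha_1(p_j))\big)\,|y_j|.\tag{10}
$$

*Accumulated contraction.* Suppose (8) holds at all times before $t$. By (9),
$$
\sum_{j<t}\eta_j\le\sum_{j<t}e^{2s_j}(s_{j+1}-s_j)\le\tfrac12e^{2s_t}.\tag{11}
$$
If $s_t\le s_*+9$, then (10) and (11) give $|y_t|\le y_*\exp(e^{2s_*+18})\le e^{-3s_t}$.

Otherwise $[s_t-8,s_t]\subset[s_0,s_t]$. Take a unit interval $I\subset[s_t-8,s_t]$ as in (∗), with $i=1$. No step advances $s$ by more than $\frac12$, so the steps $j<t$ with $s_j\in I$ advance $s$ by at least $\frac12$ in total. By (9),
$$
L\sum_{j<t}\eta_j\alpha_1(p_j)\ge\frac L6e^{2s_t-16}=2e^{2s_t}.
$$
Together with (10) and (11), this gives $|y_t|\le\exp(-e^{2s_t})\le e^{-3s_t}$.

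The argument for $z_t$ is identical, so (8) holds for all $t$. If $\sum\eta_t=\infty$, then $s_t\to\infty$ by (11), and $s_{t+1}-s_t\to0$ by (9). With (8), this identifies the set of limit points. $\square$

### 4.4 Entering the trap

The plane $\{w=0\}$ is invariant under the gradient flow of $F$, and $F=H$ on its half $v\ge0$. By Section 4.1, the flow line $Y(\tau)$ starting at $v=2D$, $\xi=0$ follows $\Gamma\times\{0\}$. It reaches $(\Gamma(s_*+\frac12),0)\in\mathcal O$ at a finite time $\tau_*$.

For a $(\delta,\bar\eta)$-sequence with $\delta,\bar\eta\le1$, put $\tau_t=\sum_{j<t}\eta_j$ and $\varepsilon_t=|X_t-Y(\tau_t)|$. While $\tau_t\le\tau_*+1$, the usual Euler estimate gives
$$
\varepsilon_{t+1}\le(1+C\eta_t)\varepsilon_t+C\eta_t(\delta+\bar\eta),\qquad\text{hence}\qquad\varepsilon_t\le C(\varepsilon_0+\delta+\bar\eta).
$$
Since $\mathcal O$ is open, there is $\kappa_0\in(0,1/L]$ with the following property. Every $(\kappa_0,\kappa_0)$-sequence with $\sum\eta_t=\infty$ that starts within $\kappa_0$ of $Y(0)$ enters $\mathcal O$, and stays within distance $1$ of the flow line until it does.

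Now set
$$
\kappa=\frac{\kappa_0}{8D^2},\qquad\delta=\frac\kappa2,\qquad\bar\eta=\frac{\kappa_0}{8D}.
$$
Consider a $(\delta,\bar\eta)$-sequence with $\sum\eta_t=\infty$ that starts in
$$
T=\{v\ge2D,\ |\xi|\le\kappa v^2\}.
$$
While $X_t\in T$, we have $\nabla F=(v,3\xi)$ and $|e_t^v|\le\delta v_t$. Therefore
$$
1-(1+\delta)\eta_t\le v_{t+1}/v_t\le1-(1-\delta)\eta_t.
$$
Using $v_t\ge1$ and $5\delta+\delta/\kappa\le1$, we also get
$$
\begin{aligned}
|\xi_{t+1}|&\le(1-3\eta_t)|\xi_t|+\eta_t\delta\,(3|\xi_t|+v_t)\\
&\le\kappa v_t^2\,(1-3\eta_t+3\delta\eta_t+\delta\eta_t/\kappa)\\
&\le\kappa v_t^2\,\big(1-2(1+\delta)\eta_t\big)\le\kappa v_{t+1}^2.
\end{aligned}
$$
So there is a first time with $v_t<2D$, and at that time
$$
|X_t-Y(0)|\le4D\bar\eta+4\kappa D^2=\kappa_0.
$$
The sequence then enters $\mathcal O$, and Lemma 8 applies. Throughout, it is bounded and $v_t\ge D/2\ge1$. By Lemma 4, this covers every method (1) with $\eta_t\le c(1-\beta)$ and $\sum\eta_t=\infty$.

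### 4.5 All dimensions and scales

Regard $F$ as a function of $(\xi,v)$, and define
$$
f(\xi,u)=r^2F(\xi/r,\,|u|/r).
$$
The perturbation $F-Q$ is compactly supported in $\{|v|>1\}$. On $\{|u|\ge1\}$, the first three derivatives of $u\mapsto|u|$ have operator norms bounded independently of $d$. This proves (a).

For each unit vector $e\in\mathbb R^{d-3}$, the gradient of $f$ is tangent to the subspace $\mathbb R^3\times\mathbb Re$ at points of that subspace, and the restriction of $f$ to it is a rescaled copy of $F$. So Lemma 7 gives (b).

Method (1) never leaves the subspace with $e=u_0/|u_0|$. After division by $r$, it is the same method on $F$. Taking $C\ge\max(2D,1/\kappa)$ in the definition of $T_r$, Section 4.4 gives (c). $\blacksquare$

## 5. Proof of Theorem 3

In this section constants may depend on $f$. Put $H_t=\nabla^2f(X_t)$, with eigenvalues $\lambda_1\le\lambda_2\le\cdots$. The descent inequality
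$$
f(X_t)-f(X_{t+1})\ge\tfrac\eta2|g_t|^2=\tfrac12|g_t|\,|X_{t+1}-X_t|\tag{12}
$$
shows that $g_t\to0$. An orbit that, for some $\epsilon>0$, visits no $\epsilon$-SOSP therefore has $\limsup\lambda_1(H_t)<0$. Call such an orbit *stuck*.

By Fact A, the convergent stuck orbits start in a null set. We show that the non-convergent stuck orbits in question have $\lambda_2(H_t)\to0$, and then that such orbits also start in a null set.

**Step 1: $d\le2$.** We claim that along a non-convergent orbit, the least singular value of $H_t$ tends to $0$.

Suppose instead that it is at least $2\omega>0$ for infinitely many $t$. For such $t$, on the ball $B$ of radius $r=\omega/\rho$ about $X_t$,
$$
|\nabla f(X)-\nabla f(X')|\ge\omega|X-X'|.\tag{13}
$$
Take such a $t$ so large that, from time $t$ on, all steps are shorter than $r/4$ and all gradients are smaller than $\omega r/4$. By (13), no later iterate is at a distance between $r/2$ and $r$ from $X_t$. So the orbit stays in $B$. Then (13) and $g_j\to0$ make it Cauchy, a contradiction.

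Thus for $d=1$ every stuck orbit converges. For $d=2$, every non-convergent stuck orbit has $\lambda_2(H_t)\to0$.

**Step 2: bounded orbits for $d=3$.** The limit set $\Omega$ of a bounded non-convergent orbit is compact and has more than one point. It is connected, since the steps tend to $0$. It consists of critical points with a common value $f_\infty$.

We claim that the Hessian has rank at most $1$ on $\Omega$. This is a principle of Hale and Raugel [5], and we prove the version we need.

Suppose the rank is at least $2$ at $X^*\in\Omega$. Let $P$ be the orthogonal projection onto the span of two orthogonal eigenvectors with nonzero eigenvalues. Then $X\mapsto((I-P)X,\,P\nabla f(X))$ is a local $C^1$ diffeomorphism at $X^*$. So near $X^*$, all critical points lie on the $C^1$ arc $\{P\nabla f=0\}$.

A compact connected set with more than one point contains a nontrivial connected subset in every neighborhood of each of its points. Hence $\Omega$ contains a subarc of this arc. Let $X^{**}$ be an interior point of the subarc.

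For $X$ near $X^{**}$, let $X'$ be the point of the arc with $(I-P)X'=(I-P)X$. Then $X'\in\Omega$ and $|X-X'|\le C|\nabla f(X)|$. Therefore
$$
|f(X)-f_\infty|\le\tfrac\ell2|X-X'|^2\le C|\nabla f(X)|^2.
$$

We now use the Łojasiewicz argument, as in [1]. Put $\Delta_t=f(X_t)-f_\infty$, which is positive because the orbit is not eventually constant. When $X_t$ is near $X^{**}$, (12) gives
$$
\sqrt{\Delta_t}-\sqrt{\Delta_{t+1}}\ge\frac{\Delta_t-\Delta_{t+1}}{2\sqrt{\Delta_t}}\ge c\,|X_{t+1}-X_t|.
$$
Start from a late iterate sufficiently close to $X^{**}$. Summing shows that the orbit never leaves the neighborhood and has finite length. This contradicts non-convergence and proves the claim.

If the orbit is also stuck, the Hessian at every point of $\Omega$ has one negative and two zero eigenvalues. Hence $\lambda_2(H_t)\to0$.

**Step 3: a spectral gap forces escape.** For $\gamma>0$, put $r=\gamma/(8\rho)$ and $\varepsilon=\gamma^2/(64\rho)$. Let $\mathcal A_\gamma$ be the closed set of initial points whose orbits satisfy, for all $t\ge0$,
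$$
|g_t|\le\varepsilon,\qquad\lambda_1(H_t)\le-\gamma,\qquad\lambda_2(H_t)\ge-\gamma/4.
$$
Each stuck orbit from Steps 1 and 2 eventually enters $\mathcal A_{1/k}$ for some integer $k\ge1$. The GD map is bi-Lipschitz, so preimages of null sets are null. It therefore suffices to show that $\mathcal A_\gamma$ is null. We use a standard invariant-cone argument.

Take $X_0,X_0'\in\mathcal A_\gamma$ and put $d_t=X_t'-X_t$. Let $P_t$ project onto the lowest eigenvector of $H_t$. Since $|H_{t+1}-H_t|\le\rho\eta\varepsilon$ and the spectral gap is at least $3\gamma/4$, the Davis–Kahan $\sin\theta$ inequality [3] gives
$$
|P_{t+1}-P_t|\le2\rho\eta\varepsilon/\gamma=\eta\gamma/32.
$$

Put $p_t=|P_td_t|$ and $q_t=|(I-P_t)d_t|$. Suppose $q_t\le p_t$ and $|d_t|\le r$. Then $|d_{t+1}|\le2|d_t|\le4p_t$, and
$$
|d_{t+1}-(I-\eta H_t)d_t|\le\tfrac12\eta\rho|d_t|^2\le\eta\gamma p_t/8.
$$
The Taylor remainder and the change of projection each contribute at most $\eta\gamma p_t/8$. Consequently
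$$
p_{t+1}\ge(1+\tfrac34\eta\gamma)\,p_t,\qquad q_{t+1}\le(1+\tfrac12\eta\gamma)\,p_t\le p_{t+1}.
$$

Now suppose $0<|d_0|\le r/2$ and $q_0\le p_0$. Then $p_t$ grows geometrically until a time at which $r/2<|d_t|\le r$ and still $q_t\le p_t$. At that time
$$
|\nabla f(X_t')-\nabla f(X_t)|\ge\gamma p_t-\tfrac\rho2|d_t|^2\ge\Big(\tfrac1{\sqrt2}-\tfrac1{16}\Big)\gamma|d_t|>\tfrac14\gamma r=2\varepsilon.
$$
This is impossible, since both gradients have norm at most $\varepsilon$.

So the difference of two distinct nearby points of $\mathcal A_\gamma$ is never within $45^\circ$ of the lowest eigenline. That eigenline varies continuously on $\mathcal A_\gamma$. Hence each point of $\mathcal A_\gamma$ has a neighborhood in which $\mathcal A_\gamma$ meets every line in one fixed direction at most once. By Fubini's theorem and a countable cover, $\mathcal A_\gamma$ is null. $\blacksquare$

## References

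1. P.-A. Absil, R. Mahony, B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. *SIAM J. Optim.* 16, 2005.
2. H. B. Curry. The method of steepest descent for non-linear minimization problems. *Quart. Appl. Math.* 2, 1944.
3. C. Davis, W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7, 1970.
4. S. S. Du, C. Jin, J. D. Lee, M. I. Jordan, B. Póczos, A. Singh. Gradient descent can take exponential time to escape saddle points. *NIPS*, 2017. arXiv:1705.10412.
5. J. K. Hale, G. Raugel. Convergence in gradient-like systems with applications to PDE. *Z. Angew. Math. Phys.* 43, 1992.
6. C. Jin, R. Ge, P. Netrapalli, S. M. Kakade, M. I. Jordan. How to escape saddle points efficiently. *ICML*, 2017. arXiv:1703.00887.
7. J. D. Lee, M. Simchowitz, M. I. Jordan, B. Recht. Gradient descent only converges to minimizers. *COLT*, 2016.
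8. J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, B. Recht. First-order methods almost always avoid strict saddle points. *Math. Program.* 176, 2019.
9. D. Liberzon. *Switching in Systems and Control.* Birkhäuser, 2003.
10. A.-A. Muşat, N. Boumal. A non-autonomous center-stable set theorem for saddle avoidance in optimization. arXiv:2603.02782, 2026.
11. J. Palis, W. de Melo. *Geometric Theory of Dynamical Systems.* Springer, 1982.
12. I. Panageas, G. Piliouras. Gradient descent only converges to minimizers: non-isolated critical points and invariant regions. *ITCS*, 2017. arXiv:1605.00405.
13. S. Zuo. Notes on worst-case inefficiency of gradient descent even in $\mathbb R^2$. arXiv:2008.07513, 2020.
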